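\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,slashed}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\sT}{s_\Theta}
\newcommand{\cT}{c_\Theta}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\re}{\mathrm{Re}\,}

\title{A Finite-Mass Null Test for Non-Interfering SMEFT Effects from Jet Substructure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Azimuthal decay asymmetries of boosted weak bosons expose the interference between the Standard Model and the operator $\QQ_W$, but they isolate this operator only at leading power in $m_W^2/s$. We construct a combination of three azimuthal moments whose tree-level value in $WZ$ production is proportional to $C_W$ at every energy and scattering angle. This holds for any parton distributions and any values of the other CP-even, chirality-conserving dimension-six coefficients. The measurement needs only the two unoriented decay axes, and a companion observable exists for $W^+W^-$. Neither contains a term quadratic in the triple gauge couplings, at any order in QCD. At order $s^2/\Lambda^4$ exactly one dimension-eight operator contributes; it can be separated from $\QQ_W$ by its energy dependence, but by no angular analysis. Finally, we construct a weight which isolates $C_W$ through order $\Lambda^{-2}$ and saturates the Fisher bound for the two axes up to $O(m_W^2/s)$. For a dominant isotropic background it is asymptotically worth at least $63\pi^2/400\simeq1.55$ times the luminosity of the quadrant asymmetry.
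}

\begin{document}
\maketitle

\section{Introduction}

With no new resonance in sight, much of the LHC program has turned to precision measurements interpreted in the Standard Model effective field theory (SMEFT)~\cite{Warsaw}. The generality of this framework has a price. A typical observable depends on many Wilson coefficients, and its expansion in the new physics scale,
\begin{equation}
d\sigma=d\sigma_{\rm SM}+\sum_i\frac{C_i}{\Lambda^2}\,d\sigma_i
+\sum_{i,j}\frac{C_iC_j}{\Lambda^4}\,d\sigma_{ij}
+\sum_k\frac{C^{(8)}_k}{\Lambda^4}\,d\sigma^{(8)}_k+\dots,
\label{eq:exp}
\end{equation}
converges worst in the high-energy tails, where the sensitivity is greatest. Observables for which most of these terms vanish are therefore especially valuable.

The operator $\QQ_W=\epsilon^{IJK}W^{I\nu}_\mu W^{J\rho}_\nu W^{K\mu}_\rho$ is a natural target. At high energy it produces weak bosons with equal helicities, which the Standard Model (SM) does not, so its interference is suppressed in total rates~\cite{ACMR}. The interference reappears in the azimuthal decay angles~\cite{HPZH,LEP2,AERV,PRW}, as CMS has exploited in $W\gamma$ production~\cite{CMSWg}. Aoude and Shepherd~\cite{AS} showed that jet substructure gives access to these angles in hadronic decays. They built a quadrant asymmetry and argued, from the leading high-energy amplitudes, that only the term linear in $C_W$ contributes to it.

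Much has been done since. Hadronic polarimetry has been developed with energy correlators~\cite{RR,GLZ} and graph networks~\cite{GNN}. Statistically optimal observables~\cite{DN} have been approximated with machine learning~\cite{CGPW,GNN} and with the matrix element method at next-to-leading order (NLO)~\cite{MEM}. The angular distributions are known at NLO in QCD~\cite{ABV,EPV}, and the dimension-eight operators have been classified and simulated~\cite{DL,EVV,GBM}. In these analyses the unwanted terms of eq.~\eqref{eq:exp} are present, and are computed, fitted or neglected. The $\cos2\phi$ coefficient of the $W^+$ in inclusive $W^+Z$ production, for instance, is $A_2\simeq-0.22$ already in the SM~\cite{EPV}.

We find that at tree level the isolation of $\QQ_W$ can be made exact in the boson masses. The result is a relation among joint decay moments which $\QQ_W$ violates and the other couplings respect. It is a diboson analogue of the Lam--Tung relation~\cite{LT}; relations among moments that hold up to a given EFT order have also been studied in Higgs-strahlung~\cite{Bera}. The helicity amplitudes~\cite{HPZH,DKS}, the use of the large opposite-helicity amplitudes as a reference for interference~\cite{LEP2}, and the method of moments~\cite{MoM} are all well known. To our knowledge the relation itself is new, as are its linearity to all orders in QCD and its compatibility with optimal sensitivity. Our results are analytic, and we give no simulated reach.

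In the next section we state the relation and compare it with the quadrant asymmetry. Section~\ref{sec:jets} explains how to measure the moments with jets, section~\ref{sec:search} describes the search and its EFT errors, and section~\ref{sec:sens} gives its statistical power. We conclude in section~\ref{sec:conc}. The calculations are in appendices~\ref{app:amp}--\ref{app:opt}.

\section{Isolating non-interfering effects in the SMEFT}
\label{sec:null}

We take the quarks to be massless and the new physics to conserve CP and be flavor universal. We keep the doubly resonant diagrams, so that production and decay factorize, and neglect the width in the $s$-channel propagator.

\subsection{Triple gauge couplings and the diboson amplitude}

Consider $q(p_1)\bar q'(p_2)\to V_1(k_1)V_2(k_2)$ in the diboson rest frame, with $t=(p_1-k_1)^2$ and $u=(p_1-k_2)^2$. We choose
\begin{equation}
k_1=(E_1,0,0,k),\qquad k_2=(E_2,0,0,-k),\qquad
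p_1=\tfrac{\sqrt s}{2}(1,\sT,0,\cT),
\end{equation}
where $\sT=\sin\Theta$ and $\cT=\cos\Theta$. The masses $m_{1,2}$ are arbitrary. For quark helicity $h/2$, the normalized current is $J^\mu=\bar v\gamma^\mu u/\sqrt s=(0,\cT,ih,-\sT)$.

We use the linear polarizations $\hat x$ and $\hat y$, together with
\begin{equation}
\epsilon_{1,z}=(k,0,0,E_1)/m_1,\qquad \epsilon_{2,z}=(-k,0,0,E_2)/m_2 .
\end{equation}
These become the same three Cartesian axes in both boson rest frames. The amplitude is then a $3\times3$ matrix $M_{ij}$.

Let $N_t$ and $N_u$ be the numerators of the two quark-exchange diagrams, normalized like $J$, and let $S=(N_t+N_u)/2$. Their half-difference is the Yang--Mills vertex, an identity familiar from radiation zeros~\cite{GHL} and visible in the amplitudes of ref.~\cite{DKS}:
\begin{equation}
D=\tfrac12(N_t-N_u)=(k_2\cdot\epsilon_1)(J\cdot\epsilon_2)-(k_1\cdot\epsilon_2)(J\cdot\epsilon_1)+(\epsilon_1\cdot\epsilon_2)(J\cdot k_1).
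\label{eq:D}
\end{equation}
Anomalous triple gauge couplings (TGCs) add three structures,
\begin{align}
K_1&=\tfrac12\left[(\epsilon_1\cdot\epsilon_2)(J\cdot k_1)-(k_1\cdot\epsilon_2)(J\cdot\epsilon_1)\right],\nonumber\\
K_2&=\tfrac12\left[(\epsilon_1\cdot\epsilon_2)(J\cdot k_1)+(k_2\cdot\epsilon_1)(J\cdot\epsilon_2)\right],\qquad
G=-\mathrm{tr}(F_1F_2F_J).
\end{align}
Here $F_i^{\mu\nu}=k_i^\mu\epsilon_i^\nu-\epsilon_i^\mu k_i^\nu$, and $F_J$ is built in the same way from $k_1+k_2$ and $J$. In the convention of ref.~\cite{HPZH}, the vertices are
\begin{align}
\Gamma_{WZ}&=g_1D+(\kappa-g_1)K_2+\frac{\lambda}{2m_W^2}G\qquad(V_2=Z),\nonumber\\
\Gamma_{WW}&=\kappa D+(g_1-\kappa)(K_1+K_2)+\frac{\lambda}{2m_W^2}G .
\label{eq:vertices}
\end{align}
In the Warsaw basis $\kappa-g_1\propto C_{HWB}$ and $|\lambda|=6m_W^2|C_W|/(g\Lambda^2)$. The other chirality-conserving dimension-six operators only shift $g_1$, the masses and the quark gauge couplings. Every subprocess therefore has a tree amplitude of the form
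\begin{equation}
M=a_SS+a_DD+a_1K_1+a_2K_2+a_GG,
\label{eq:space}
\end{equation}
with $a_{1,2}\propto C_{HWB}$ and $a_G\propto C_W$. The coefficients are real up to a common phase, which we drop. For $WZ$ we have $a_1=0$, for $W^+W^-$ we have $a_1=a_2$, and for $ZZ$ we have $a_1=a_2=a_G=0$.

\subsection{Mass effects in the quadrant asymmetry}

A measurement which does not tell fermion from antifermion gives the moments
\begin{equation}
\ev{A\otimes B}=\sum M^*_{ij}A_{ik}B_{jl}M_{kl}
\end{equation}
for real symmetric $A$ and $B$, as we show in section~\ref{sec:jets}. In terms of the Cartesian unit vectors $e_i$, we write
\begin{equation}
\Pi_i=e_ie_i^T,\qquad \Delta=\Pi_x-\Pi_y,\qquad \Sigma_{ij}=e_ie_j^T+e_je_i^T .
\end{equation}

The numerator of the asymmetry of ref.~\cite{AS} is proportional to $\ev{\Delta\otimes1+1\otimes\Delta}$. To illustrate its content, take $WZ$ production with hypercharge neglected and $\kappa=g_1=1+\delta g_1$. With each coefficient given at leading order in $\varepsilon=m_W^2/s$, appendix~\ref{app:quad} gives
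\begin{equation}
\ev{\Delta\otimes1+1\otimes\Delta}\propto
\frac{16\cT^2}{\varepsilon}\lambda
+8\varepsilon\,\frac{3\cT^4+6\cT^2-1}{\sT^2}
+16\sT^2\,\delta g_1
-\frac{2\sT^2}{\varepsilon}(2\delta g_1+\lambda)^2 .
\label{eq:quad}
\end{equation}
The signal is thus accompanied by an SM term, a term linear in other operators, and quadratic terms. For $|\cT|<0.8$ the SM term imitates $\lambda\simeq3.2\,\varepsilon^2$. This is about $2\times10^{-3}$ at $\sqrt s=500$~GeV, the lower end of the range used in ref.~\cite{AS}.

\subsection{Azimuthal structures at finite mass}

All three contaminations can be removed together. The combinations
\begin{equation}
U_+=M_{xx}-M_{yy},\qquad U_\times=M_{xy}+M_{yx}
\end{equation}
carry two units of angular momentum along $\hat z$, so no $s$-channel vector boson can produce them. We use three moments in which each term contains one of them:
\begin{align}
H_1&=\Pi_x\otimes\Pi_x-\Pi_y\otimes\Pi_y, &\ev{H_1}&=\re U_+^*(M_{xx}+M_{yy}),\nonumber\\
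H_2&=\Sigma_{yz}\otimes\Sigma_{xy}-\Sigma_{xz}\otimes\Delta, &\ev{H_2}&=2\,\re(U_\times^*M_{zy}-U_+^*M_{zx}),\label{eq:H}\\
H_3&=\Sigma_{xy}\otimes\Sigma_{xy}-\Delta\otimes\Delta, &\ev{H_3}&=|U_\times|^2-|U_+|^2 .\nonumber
\end{align}
Our observable is
\begin{equation}
\OO=H_1-\frac{m_1}{\sqrt s}\cot\Theta\;H_2+\frac{m_1^2-m_2^2}{s}\cot^2\Theta\;H_3 .
\label{eq:O}
\end{equation}
Reversing the quark direction flips both $\sT$ and $\cT$, so $\OO$ depends only on the beam line. In appendix~\ref{app:id} we show that, for every amplitude of the form~\eqref{eq:space},
\begin{equation}
\boxed{\;\ev{\OO}=-(t-u)\,\sT^2\;a_S\left[(s-m_1^2)\,a_G+\tfrac12a_1\right].\;}
\label{eq:main}
\end{equation}
No expansion in the masses or in the Wilson coefficients has been made.

In particular, $\ev\OO=0$ in the SM for $WW$, $WZ$ and $ZZ$ production, separately for each quark flavor, helicity and direction. The cancellation is therefore independent of the parton distributions. It survives arbitrary shifts of the quark couplings and of $g_1=\kappa$. When $V_2$ is a $Z$ boson, $a_1=0$ and $C_{HWB}$ drops out too. For on-shell $W^\pm Z$, averaging over the two quark directions gives
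\begin{equation}
\ev\OO_{WZ}=g^4\cos^2\theta_W\,\frac{s}{m_W^2}\,\frac{\sT^2(t-u)^2}{4tu}\;\lambda_Z .
\label{eq:WZ}
\end{equation}
Shifts of the gauge couplings rescale this by $1+O(v^2/\Lambda^2)$. The coefficient of $\lambda_Z$ is never negative, so there is no cancellation between angles or between $W$ charges.

For $W^+W^-$ with $m_1=m_2=m_W$, the remaining $C_{HWB}$ term is removed by a fourth moment:
\begin{align}
H_4&=\tfrac12(\Sigma_{xz}\otimes\Sigma_{xz}-\Sigma_{yz}\otimes\Sigma_{yz})-\Delta\otimes\Pi_z,\nonumber\\
\OO'&=(1-2\varepsilon)H_1-2\sqrt\varepsilon\cot\Theta\,H_2+2\varepsilon\cot^2\Theta\,H_3-4\varepsilon H_4,\nonumber\\
\ev{\OO'}&=-(t-u)\,\sT^2\,(s-4m_W^2)\,a_Sa_G .
\label{eq:WW}
\end{align}

Part of this structure persists beyond tree level. At lowest electroweak order and any order in $\alpha_s$, with any number of additional jets, \emph{$\ev\OO$ and $\ev{\OO'}$ contain no term quadratic in the TGCs} (appendix~\ref{app:lin}). Their predictions are thus the same whether or not the $C_W^2$ term is kept. The vanishing of the SM term and of the other linear terms is established only at tree level.

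\section{Jet substructure with rest-frame decay axes}
\label{sec:jets}

We assume that the fat jet contains the decay products of the boson and nothing else. Boost its constituents to the diboson frame, and then along $\hat z$ to the jet rest frame, in the spirit of ref.~\cite{Chen}. There, find an unoriented axis $\pm n$ by a rotationally covariant rule, such as maximizing thrust. The jet may be tagged on any rotationally invariant quantities.

The distribution of $n$ is the contraction of the boson density matrix with a Hermitian matrix $\DD(n)$. Covariance allows only $\delta_{ik}$, $n_in_k$ and $i\epsilon_{ikl}n_l$ to appear, and the last is odd in $n$. Up to normalization,
\begin{equation}
\DD_{ik}(n)=\delta_{ik}+\frac\eta2\,(\delta_{ik}-3n_in_k).
\end{equation}
All radiation and hadronization in the decay is contained in one number $\eta$, as for oriented event shapes in $e^+e^-$ annihilation~\cite{MR}. For two massless fermions, and so for $Z\to\ell^+\ell^-$ with the charges ignored, $\eta=1$.

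Let $d\mu$ be $d\Omega/4\pi$ times any known further efficiency, which may depend on $n$ and the boson momenta. For $\eta\neq0$, the six independent components $\DD_a$ are linearly independent functions on any open set. Their Gram matrix $\mathcal G_{ab}=\int d\mu\,\DD_a\DD_b$ is then invertible, and
\begin{equation}
w[A]=\sum_{a,b}A_a(\mathcal G^{-1})_{ab}\DD_b(n)
\qquad\text{satisfies}\qquad \int d\mu\;w[A]\,\DD_{ik}=A_{ik}.
\label{eq:dual}
\end{equation}
Weighting events by $w[A](n_1)\,w[B](n_2)$ thus measures $\ev{A\otimes B}$. Cuts on the axes, such as those that remove very asymmetric decays, change the weights but do not spoil eq.~\eqref{eq:main}.

With full acceptance, $w[A]=\frac13\mathrm{tr}A-\frac5\eta\,(n^TAn-\frac13\mathrm{tr}A)$. For $\eta=1$, with both pairs of decay angles referred to the common axes, this gives
\begin{align}
w[\OO]={}&-\tfrac52\left[\sin^2\theta_1\cos2\phi_1\,(5\cos^2\theta_2-1)+(1\leftrightarrow2)\right]\nonumber\\
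&+25\,\frac{m_1}{\sqrt s}\cot\Theta\,\sin2\theta_1\sin^2\theta_2\cos(\phi_1+2\phi_2)\nonumber\\
&-25\,\frac{m_1^2-m_2^2}{s}\cot^2\Theta\,\sin^2\theta_1\sin^2\theta_2\cos(2\phi_1+2\phi_2).
\label{eq:weight}
\end{align}
The second line would be erased by folding the azimuths as in ref.~\cite{AS}. It is nevertheless measurable, because exchanging the two subjets flips the signs of both $\sin2\theta_1$ and the cosine. This way of retaining longitudinal--transverse interference was noted in ref.~\cite{RR}.

\section{Search design at the LHC}
\label{sec:search}

The simplest application is the channel favored in ref.~\cite{AS}, with a fat jet as $V_1$ and $Z\to\ell^+\ell^-$ as $V_2$. One sums $w[\OO]$ over events in bins of $\sqrt s$, with a cut keeping $\Theta$ away from the beam. Since eq.~\eqref{eq:main} holds for arbitrary $m_{1,2}$, the invariant masses can be inserted event by event, and $ZZ$ events then average to zero. In the fully hadronic channel the same weight cancels the SM for any mixture of $W$ and $Z$ jets, but retains a dependence on $C_{HWB}$.

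If the acceptance is independent of the azimuths, $w[\OO]$ contains only the azimuthal harmonics of eq.~\eqref{eq:weight}. Any background that is flat in $\phi_{1,2}$ then cancels, whatever its normalization and polar distribution. The backgrounds simulated in ref.~\cite{AS} were effectively flat; an experiment would need to verify this in the jet mass sidebands.

It remains to assess the EFT error. In appendix~\ref{app:ops} we show that the only contribution to $\ev\OO$ of order $s^2/\Lambda^4$ comes from
\begin{equation}
\QQ_8=\epsilon^{IJK}X^{I\nu}_\mu W^{J\rho}_\nu W^{K\mu}_\rho,\qquad
X^I_{\mu\nu}=D_\mu(\bar q\gamma_\nu\tau^Iq)-D_\nu(\bar q\gamma_\mu\tau^Iq).
\end{equation}
Every other term of order $\Lambda^{-4}$ is at most $O(v^2s/\Lambda^4)$. For comparison, refs.~\cite{DL,EVV} list eighteen dimension-eight operators whose diboson amplitudes grow as $s^2$.

The operator $\QQ_8$ is $\QQ_W$ with one field strength replaced by the curl of the quark current. Its amplitude is therefore $G$ without the $s$-channel propagator, and its entire effect on $WZ$ production is the replacement
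\begin{equation}
\lambda_Z\to\lambda_Z+\lambda'(s-m_W^2),\qquad \lambda'\propto m_W^2C_8/\Lambda^4 .
\label{eq:lambdap}
\end{equation}
No tree-level observable at a single energy can distinguish the two operators. This corrects the expectation of ref.~\cite{AS} that higher-dimensional operators affect only the statistical error on the asymmetry.

Equation~\eqref{eq:lambdap} also supplies the remedy. Extract $\lambda_Z$ in narrow energy bins, with inverse variances $I_j$, and fit a straight line in $x_j=s_j-m_W^2$. The intercept is free of $\QQ_8$. Its inverse variance is $\sum I_j-(\sum I_jx_j)^2/\sum I_jx_j^2$. Through order $\Lambda^{-4}$, the resulting $C_W$ has an error of order $v^2/\Lambda^2$ times other Wilson coefficients, in place of $s/\Lambda^2$.

\section{Statistical sensitivity}
\label{sec:sens}

At fixed $s$ and $\Theta$, write the expected density of events in $(n_1,n_2)$, including backgrounds, as $f_0+\lambda f_1+\dots$. The sum of a weight $w$ over events measures a small $\lambda$ with inverse variance
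\begin{equation}
I[w]=\frac{\left(\int wf_1\right)^2}{\int w^2f_0}\;\le\;I_F=\int\frac{f_1^2}{f_0}.
\label{eq:fisher}
\end{equation}
The Fisher information $I_F$ bounds every analysis of the two axes, including machine-learned ones. It is attained by $w=f_1/f_0$~\cite{DN}, but at finite mass that weight in general responds to the SM and to other operators.

The simple weight $w[\OO]$ is not optimal. However, the isolation of $C_W$ need not cost any sensitivity at high energy. Suppose that $\sT\cT\neq0$ and that the leading interference is nonzero. Suppose also that the acceptance and background are independent of the azimuths, and that the background density is at least a fixed multiple of the diboson rate. In appendix~\ref{app:opt} we construct a weight $w_*$ with two properties:
\begin{itemize}
\item For every amplitude~\eqref{eq:space}, its mean is $a_G$ times a linear combination of $a_S$ and $a_D$, plus terms quadratic in $a_{1,2}$. Through order $\Lambda^{-2}$ it is therefore proportional to $C_W$, exactly in the masses, for any mixture of $WW$, $WZ$ and $ZZ$ subprocesses. It has no $C_W^2$ term.
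\item It satisfies $I[w_*]=I_F\,[1-O(m_W^2/s)]$.
\end{itemize}
The all-orders linearity and the dimension-eight analysis above apply to the closed-form observables; we do not claim them for $w_*$.

The three weights can be compared explicitly at high energy, for $\eta=1$, full acceptance and a dominant isotropic background. Relative to the quadrant asymmetry at the same $s$ and $\Theta$,
\begin{equation}
\frac{I[w_*]}{I_{\rm quad}}\ge\frac{63\pi^2}{400}\simeq1.55,\qquad
\frac{I[w[\OO]]}{I_{\rm quad}}=\frac{9\pi^2}{160}\simeq0.56 .
\label{eq:gain}
\end{equation}
The closed form thus has a statistical error $34\%$ larger than that of the quadrant asymmetry, while that of $w_*$ is smaller by about $20\%$ or more. Any optimal observable achieves this gain; $w_*$ achieves it while also cancelling the SM and the other linear terms.

\section{Conclusions}
\label{sec:conc}

We have shown that the joint decay distribution of two weak bosons obeys a tree-level relation at all energies. In $WZ$ production, $\QQ_W$ is the only operator that violates it at order $\Lambda^{-2}$. The violation can be measured from jet substructure without flavor, charge or quark-direction information. It has no $C_W^2$ term at any order in QCD, and its leading EFT error is a single dimension-eight coefficient that can be fitted away. A related weight isolates $C_W$ with asymptotically optimal precision.

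Turning this into an LHC bound requires further work. Loop corrections, hard radiation and singly resonant diagrams will in general generate an SM offset. The $O(\alpha_s)$ offset need not fall with energy, so in the far tail it can exceed the mass effects removed here. It can be computed by applying eq.~\eqref{eq:weight} in existing NLO codes~\cite{EPV}. Detector resolution, jet contamination and the calibration of $\eta$ also need a dedicated study.

\begin{thebibliography}{99}
\bibitem{Warsaw} B.~Grzadkowski, M.~Iskrzy\'nski, M.~Misiak and J.~Rosiek, arXiv:1008.4884.
\bibitem{ACMR} A.~Azatov, R.~Contino, C.~S.~Machado and F.~Riva, Phys.\ Rev.\ D 95 (2017) 065014, arXiv:1607.05236.
\bibitem{HPZH} K.~Hagiwara, R.~D.~Peccei, D.~Zeppenfeld and K.~Hikasa, Nucl.\ Phys.\ B 282 (1987) 253.
\bibitem{LEP2} G.~Gounaris et al., \emph{Triple gauge boson couplings}, hep-ph/9601233.
\bibitem{AERV} A.~Azatov, J.~Elias-Mir\'o, Y.~Reyimuaji and E.~Venturini, arXiv:1707.08060.
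\bibitem{PRW} G.~Panico, F.~Riva and A.~Wulzer, Phys.\ Lett.\ B 776 (2018) 473, arXiv:1708.07823.
\bibitem{CMSWg} CMS Collaboration, Phys.\ Rev.\ D 105 (2022) 052003, arXiv:2111.13948.
\bibitem{AS} R.~Aoude and W.~Shepherd, \emph{Jet substructure measurements of interference in non-interfering SMEFT effects}, arXiv:1902.11262.
\bibitem{RR} L.~Ricci and M.~Riembau, arXiv:2207.03511.
\bibitem{GLZ} A.~Gao, K.~Lee and X.~Zhang, arXiv:2610.38688.
\bibitem{GNN} S.~Chatterjee, S.~S\'anchez Cruz, R.~Sch\"ofbeck and D.~Schwarz, arXiv:2401.10323.
\bibitem{DN} M.~Diehl and O.~Nachtmann, Z.\ Phys.\ C 62 (1994) 397.
\bibitem{CGPW} S.~Chen, A.~Glioti, G.~Panico and A.~Wulzer, JHEP 05 (2021) 247, arXiv:2007.10356.
\bibitem{MEM} U.~Haisch, J.~Linder, L.~Schnell, M.~Wiesemann and G.~Zanderighi, arXiv:2606.11083.
\bibitem{ABV} A.~Azatov, D.~Barducci and E.~Venturini, JHEP 04 (2019) 075, arXiv:1901.04821.
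\bibitem{EPV} H.~El Faham, G.~Pelliccioli and E.~Vryonidou, JHEP 08 (2024) 087, arXiv:2405.19083.
\bibitem{DL} C.~Degrande and H.-L.~Li, JHEP 06 (2023) 149, arXiv:2303.10493.
\bibitem{EVV} H.~El Faham, G.~Ventura and E.~Vryonidou, arXiv:2511.04338.
\bibitem{GBM} D.~Gillies, A.~Banfi and A.~Martin, arXiv:2607.04251.
\bibitem{LT} C.~S.~Lam and W.-K.~Tung, Phys.\ Rev.\ D 18 (1978) 2447; Phys.\ Rev.\ D 21 (1980) 2712.
\bibitem{Bera} S.~Bera, D.~Chakraborty, S.~Chattopadhyay and R.~S.~Gupta, arXiv:2601.08821.
\bibitem{DKS} L.~Dixon, Z.~Kunszt and A.~Signer, hep-ph/9803250.
\bibitem{MoM} S.~Banerjee, R.~S.~Gupta, J.~Y.~Reiness, S.~Seth and M.~Spannowsky, JHEP 09 (2020) 170, arXiv:1912.07628.
\bibitem{GHL} C.~J.~Goebel, F.~Halzen and J.~P.~Leveille, Phys.\ Rev.\ D 23 (1981) 2682.
\bibitem{Chen} C.~Chen, arXiv:1112.2567.
\bibitem{MR} V.~Mateu and G.~Rodrigo, arXiv:1307.3513.
\bibitem{SW} Y.~Shadmi and Y.~Weiss, arXiv:1809.09644.
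\end{thebibliography}

\appendix

\section{Partonic amplitude calculations}
\label{app:amp}

Define $P=(p_1-p_2)/2$ and $R=(k_1-k_2)/2$. The quark-exchange numerators are
\begin{equation}
\sqrt s\,N_t=\bar v\,\slashed\epsilon_2(\slashed P-\slashed R)\slashed\epsilon_1u,\qquad
\sqrt s\,N_u=\bar v\,\slashed\epsilon_1(\slashed P+\slashed R)\slashed\epsilon_2u .
\end{equation}
The Dirac equation gives
\begin{equation}
\bar v\slashed\epsilon_2\slashed P\slashed\epsilon_1u/\sqrt s=(p_1\cdot\epsilon_1)(J\cdot\epsilon_2)-(p_2\cdot\epsilon_2)(J\cdot\epsilon_1).
\end{equation}
For the terms containing $R$ we use the three-gamma identity, with $J^0=0$:
\begin{align}
\bar v\slashed A\slashed B\slashed Cu/\sqrt s={}&(A\cdot B)(J\cdot C)-(A\cdot C)(J\cdot B)+(B\cdot C)(J\cdot A)\nonumber\\
&-ih\,\vec J\cdot(A^0\vec B\times\vec C+B^0\vec C\times\vec A+C^0\vec A\times\vec B).
\end{align}
With $k_i\cdot\epsilon_i=0$, the difference of the numerators gives eq.~\eqref{eq:D} and their sum gives
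\begin{equation}
S=(P\cdot\epsilon_1)(J\cdot\epsilon_2)+(P\cdot\epsilon_2)(J\cdot\epsilon_1)
+ih\,\vec J\cdot(\epsilon_2^0\,\vec R\times\vec\epsilon_1+R^0\,\vec\epsilon_1\times\vec\epsilon_2+\epsilon_1^0\,\vec\epsilon_2\times\vec R).
\end{equation}
Inserting the polarization vectors, with $R^0=(E_1-E_2)/2$ and $\vec R=k\hat z$, gives table~\ref{tab:amp}.

\begin{table}[!ht]
\centering\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$ij$&$S$&$D$&$K_1$&$K_2$&$G$\\\hline\hline
$xx$&$\sqrt s\,\sT\cT$&$-k\sT$&$D/2$&$D/2$&$sD$\\
$yy$&$0$&$-k\sT$&$D/2$&$D/2$&$sD$\\
$xy$&$ih\sT E_2$&$0$&$0$&$0$&$0$\\
$yx$&$ih\sT E_1$&$0$&$0$&$0$&$0$\\\hline
$xz$&$(\sqrt sE_2\cT^2-m_2^2)/m_2$&$-\sqrt s\,k\cT/m_2$&$D/2$&$0$&$m_2^2D$\\
$yz$&$ih\cT(\sqrt sE_2-m_2^2)/m_2$&$-ih\sqrt s\,k/m_2$&$D/2$&$0$&$m_2^2D$\\
$zx$&$(\sqrt sE_1\cT^2-m_1^2)/m_1$&$-\sqrt s\,k\cT/m_1$&$0$&$D/2$&$m_1^2D$\\
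$zy$&$ih\cT(\sqrt sE_1-m_1^2)/m_1$&$-ih\sqrt s\,k/m_1$&$0$&$D/2$&$m_1^2D$\\\hline
$zz$&$-\sqrt s\,\sT\cT\frac{E_1E_2}{m_1m_2}$&$k\sT\frac{s+m_1^2+m_2^2}{2m_1m_2}$&$k\sT\frac{m_1}{2m_2}$&$k\sT\frac{m_2}{2m_1}$&$0$\\\hline
\end{tabular}
\caption{The five structures of eq.~\eqref{eq:space}, with full mass dependence. In the last three columns, $D$ denotes the entry of $D$ in the same row.}
\label{tab:amp}
\end{table}

As a check, set $m_2=0$ with $V_2$ transverse. The amplitude for $q\bar q\to Z\gamma$ is proportional to $N_t/t+N_u/u\propto S+\cT D$. The entries $(xx,yy,xy,yx,zx,zy)$ of this matrix are $\sT(\cT E_1,-\cT k,ihk,ihE_1,-m_1\sT,0)$. They give $\ev{(\Pi_x+\Pi_z-\Pi_y)\otimes1}=0$, which is the Lam--Tung relation.

\subsection{Interference at finite mass}
\label{app:id}

Define
\begin{equation}
b_T=a_D+\tfrac12(a_1+a_2)+s\,a_G,\qquad b_L=a_D+\tfrac12a_2+m_1^2a_G .
\end{equation}
Table~\ref{tab:amp} gives
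\begin{gather}
U_+=a_S\sqrt s\,\sT\cT,\qquad U_\times=ih\,a_S\sqrt s\,\sT,\qquad M_{xx}+M_{yy}=U_+-2k\sT b_T,\nonumber\\
\frac{M_{zy}}{ih}-\cT M_{zx}=\frac{\sqrt s\,\sT^2}{m_1}\,(a_S\cT E_1-k\,b_L).
\end{gather}
Let $Y=a_S^2\,s\,\sT^2\cT^2$ and $N=(t-u)\sT^2a_S$. Using $t-u=2\sqrt s\,k\cT$ and $2\sqrt sE_1=s+m_1^2-m_2^2$, the moments~\eqref{eq:H} become
\begin{align}
\ev{H_1}&=Y-Nb_T,\nonumber\\
\frac{m_1}{\sqrt s}\cot\Theta\,\ev{H_2}&=\Big(1+\frac{m_1^2-m_2^2}{s}\Big)Y-Nb_L,\\
\cot^2\Theta\,\ev{H_3}&=Y .\nonumber
\end{align}
The terms in $Y$ cancel in eq.~\eqref{eq:O}, leaving $\ev\OO=-N(b_T-b_L)$. This is eq.~\eqref{eq:main}.

For the fourth moment we have, for any amplitude,
\begin{equation}
\ev{H_4}=\re\left[U_+^*M_{zz}+M_{xz}^*(M_{zx}-M_{xz})-M_{yz}^*(M_{zy}-M_{yz})\right].
\label{eq:H4}
\end{equation}
If $m_1=m_2=m$ and $a_1=a_2$, the two differences vanish. Then $4m^2\ev{H_4}=Nb_0-sY$, where $b_0=(s+2m^2)a_D+2m^2a_1$. The terms in $Y$ cancel in $\OO'$, and
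\begin{equation}
\ev{\OO'}=-\frac Ns\left[(s-2m^2)b_T-2s\,b_L+b_0\right]=-N(s-4m^2)\,a_G,
\end{equation}
which is eq.~\eqref{eq:WW}.

For $u\bar d\to W^+Z$ the amplitude is, up to a phase,
\begin{equation}
M=\frac{g^2\sqrt s}{\sqrt2\cos\theta_W}\left[g_d\frac{N_t}{t}+g_u\frac{N_u}{u}-\frac{2\cos^2\theta_W}{s-m_W^2}\,\Gamma_{WZ}\right],
\label{eq:MWZ}
\end{equation}
where $g_q=T^3_q-Q_q\sin^2\theta_W$. Equation~\eqref{eq:main} gives
\begin{equation}
\ev\OO=\frac{g^4s}{2m_W^2}\,\lambda_Z\,\sT^2\,(t-u)\Big(\frac{g_d}{t}+\frac{g_u}{u}\Big).
\end{equation}
Averaging over $t\leftrightarrow u$ and using $g_u-g_d=\cos^2\theta_W$ yields eq.~\eqref{eq:WZ}. For $W^-Z$ one exchanges $g_u$ and $g_d$ and reverses the sign of the vertex, which leaves the average unchanged.

\subsection{The quadrant asymmetry}
\label{app:quad}

The difference of the counts in the two regions of ref.~\cite{AS} corresponds to the weight
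\begin{equation}
w_{\rm quad}=-\tfrac12(\mathrm{sgn}\cos2\phi_1+\mathrm{sgn}\cos2\phi_2).
\end{equation}
For $\eta=1$ and full acceptance, $\int d\mu\,\DD\,\mathrm{sgn}\cos2\phi=-\Delta/\pi$. This weight therefore measures $(\Delta\otimes1+1\otimes\Delta)/2\pi$, and
\begin{equation}
\ev{\Delta\otimes1+1\otimes\Delta}=2\ev{H_1}+|M_{xz}|^2-|M_{yz}|^2+|M_{zx}|^2-|M_{zy}|^2 .
\end{equation}
Without hypercharge, eq.~\eqref{eq:MWZ} is a constant times $\sqrt s\,[N_t/t-N_u/u+4\Gamma_{WZ}/(s-m_W^2)]$. We expand this using $tu=sk^2\sT^2+m_W^4$ and $k^2=s/4-m_W^2$. For $\kappa=g_1$,
\begin{align}
U_+&\simeq-\frac{4\cT^2}{\sT},&
M_{xx}+M_{yy}&\simeq4\varepsilon\,\frac{1-3\cT^2}{\sT}-2\sT\Big(2\delta g_1+\frac\lambda\varepsilon\Big),\nonumber\\
\frac{M_{yz}}{ih}&\simeq2\sqrt\varepsilon-\frac{2\delta g_1+\lambda}{\sqrt\varepsilon},&
M_{xz}&\simeq\cT\Big(6\sqrt\varepsilon-\frac{2\delta g_1+\lambda}{\sqrt\varepsilon}\Big),
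\end{align}
with $M_{zx}=M_{xz}$ and $M_{zy}=M_{yz}$. This gives eq.~\eqref{eq:quad}. Integrated over $|\cT|<c_0$, its SM term equals its signal term at
\begin{equation}
\lambda=\frac{3\varepsilon^2}{2c_0^3}\left(8\,\mathrm{artanh}\,c_0-9c_0-c_0^3\right).
\end{equation}

\subsection{EFT self-interference to all orders in QCD}
\label{app:lin}

Consider the production of $V_1V_2$ with any number of partons, at lowest electroweak order. A diagram contains at most one TGC vertex. When it does, both bosons attach to that vertex. The amplitude is therefore
\begin{equation}
M_{ij}=M^0_{ij}+\Gamma_{ij\mu}\mathcal J^\mu,
\end{equation}
where $M^0$ and the current $\mathcal J$ contain all QCD corrections and are independent of the TGCs.

The vertex is a Lorentz tensor built from $k_1$ and $k_2$, so it is invariant under rotations about $\hat z$ in the diboson frame. Take $i$ and $j$ transverse. For transverse $\mu$ the vertex vanishes, by a rotation through $\pi$. For $\mu=0,z$ it is a combination of $\delta_{ij}$ and the antisymmetric symbol. Neither contributes to $U_+$ or $U_\times$, which are thus independent of the TGCs. By eq.~\eqref{eq:H}, $\ev{H_{1,2,3}}$ are at most linear in them. This holds at each point of the production phase space and for any choice of $\hat x$ and $\Theta$, so cuts on the boson momenta and on additional jets preserve it.

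For $\Gamma_{WW}$ with equal masses, the $xz$ and $zx$ components are equal for any $\mathcal J$, as are the $yz$ and $zy$ components. Equation~\eqref{eq:H4} then shows that $\ev{H_4}$ is also at most linear.

\section{Operators contributing at order $\Lambda^{-4}$}
\label{app:ops}

At fixed angle, the $\Lambda^{-2n}$ term of a tree amplitude grows at most as $s^n$. By the equivalence theorem, the coefficient of this power is the corresponding amplitude of the unbroken theory. The coefficients of $H_2$ and $H_3$ in $\OO$ vanish at high energy, so the $s^2/\Lambda^4$ term comes only from $\ev{H_1}$, which involves two transverse bosons.

Chirality-flipping amplitudes with two transverse bosons are forbidden by unbroken $SU(2)_L$. This excludes the squares of dipole operators. Among chirality-conserving amplitudes, $M_{xx}+M_{yy}$ vanishes at high energy in the SM~\cite{ACMR}, and $U_+$ has no $s/\Lambda^2$ term because $a_S$ receives only coupling shifts. What remains is the SM value of $U_+$ times the $\Lambda^{-4}$ term of $M_{xx}+M_{yy}$, an equal-helicity amplitude.

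This term has no pole. The only non-renormalizable three-point amplitudes of the unbroken theory involve three gauge bosons and are of order $\Lambda^{-2}$, and a factorization channel of $q\bar q\to VV$ contains at most one of them. We can therefore count contact terms, as in ref.~\cite{SW}.

Label the outgoing helicities $(-\frac12,+\frac12,+1,+1)$ by $1,2,3,4$. A polynomial of mass dimension four contains eight spinors, and the helicities fix six of them. The other two form a momentum. Momentum conservation eliminates momentum $2$, and momentum $1$ gives $\langle11\rangle=0$. The two remaining choices are related by momentum conservation:
\begin{equation}
\langle13\rangle[23][34]^2=-\langle14\rangle[24][34]^2 .
\end{equation}
There is thus a single structure, and it is odd under $3\leftrightarrow4$. Bose symmetry requires an antisymmetric gauge factor, either $\epsilon^{IJK}W^JW^K$ or the antisymmetric product of $W^I$ and $B$. Both are triplets, so the quarks are left-handed.

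These two complex coefficients correspond to four Hermitian operators: $\QQ_8$, $X^{I\nu}_\mu W^{I\rho}_\nu B_\rho{}^\mu$, and the same two with one field strength dualized. Dualizing rotates one transverse polarization by $\pi/2$, so the last two have $M_{xx}=M_{yy}=0$. The $WB$ operator does not produce $WW$ or $ZZ$. In $WZ$ its amplitude is imaginary relative to that of $\QQ_8$, since $\epsilon^{IJ3}$ acts on the charged fields as $\pm i$ while $\delta^{IJ}$ acts as $1$. It therefore drops out of $\ev{H_1}$, and only $\QQ_8$ remains.

Finally, the factor $m_1$ multiplying $H_2$ cancels the $1/m_1$ in $\epsilon_{1,z}$, so $\ev\OO$ has an expansion in integer powers of $v^2/s$. All other terms of order $\Lambda^{-4}$ are thus $O(v^2s/\Lambda^4)$.

\section{Construction of the optimal weight}
\label{app:opt}

Fix $\Theta$ and $m_1/m_2$, and let $\delta=m_W/\sqrt s$. Write the amplitude~\eqref{eq:space} as
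\begin{equation}
M=\tau B_\tau+\rho B_\rho+\beta B_\beta+\xi_1B_1+\xi_2B_2,
\end{equation}
where
\begin{gather}
B_\tau=\frac{2}{\sqrt s\,\sT}\Big(S-\frac{S_{zz}}{D_{zz}}D\Big),\qquad
B_\rho=\frac{D}{D_{zz}},\qquad B_\beta=-\frac{G}{sk\sT},\nonumber\\
B_1=-\frac{2m_2K_1}{\sqrt s\,k},\qquad B_2=-\frac{2m_1K_2}{\sqrt s\,k}.
\end{gather}
Thus $\beta\propto a_G$ and $\xi_i\propto a_i$, while $\tau$ and $\rho$ are linear in $a_S$ and $a_D$. Since $S_{zz}/D_{zz}=-\cT+O(\delta^2)$, table~\ref{tab:amp} shows that each basis matrix lies within $O(\delta)$ of a finite limit. In that limit,
\begin{equation}
M^\infty=\begin{pmatrix}\beta+\cT\tau&ih\tau&\cT\xi_1\\ ih\tau&\beta-\cT\tau&ih\xi_1\\ \cT\xi_2&ih\xi_2&\rho\end{pmatrix}.
\label{eq:Minf}
\end{equation}
The mean of any weight is a quadratic form in the five real coordinates, and is independent of $h$. Reversing the quark direction gives the same space of amplitudes with $h\to-h$. One form therefore describes all subprocesses with the given masses and analyzing powers.

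Let $f_0^\infty$ and $f_1^\infty$ be the densities computed with the limiting matrices, and let $w_0\propto f_1^\infty/f_0^\infty$ be normalized to order one. Consider the counter-rotation $\phi_1\to\phi_1+\chi$, $\phi_2\to\phi_2-\chi$. In eq.~\eqref{eq:Minf} the $\tau$ and $\rho$ terms are invariant, the $\xi_i$ terms contain only $e^{\pm i\chi}$, and the $\beta$ term contains only $e^{\pm2i\chi}$. Hence $f_0^\infty$ is invariant and $w_0$ contains only $e^{\pm2i\chi}$.

By orthogonality in $\chi$, the limiting mean of $w_0$ contains none of the ten monomials
\begin{equation}
\tau^2,\quad\tau\rho,\quad\rho^2,\quad\beta^2,\quad\tau\xi_i,\quad\rho\xi_i,\quad\beta\xi_i .
\label{eq:ten}
\end{equation}
At finite mass their coefficients are therefore $O(\delta)$. We cancel them with the following twelve moments, whose limits follow from eq.~\eqref{eq:Minf}:
\begin{align}
\ev{\Pi_x\otimes\Pi_y}&=\tau^2,&\ev{\Pi_z\otimes\Pi_z}&=\rho^2,\nonumber\\
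\ev{\Pi_x\otimes\Pi_x}&=(\beta+\cT\tau)^2,&\ev{\Pi_y\otimes\Pi_y}&=(\beta-\cT\tau)^2,\nonumber\\
\ev{\Pi_y\otimes\Sigma_{xz}}&=2\tau\xi_1,&\ev{\Sigma_{xz}\otimes\Pi_y}&=2\tau\xi_2,\nonumber\\
\ev{\Pi_x\otimes\Sigma_{xz}}&=2\cT(\beta+\cT\tau)\xi_1,&\ev{\Sigma_{xz}\otimes\Pi_x}&=2\cT(\beta+\cT\tau)\xi_2,\nonumber\\
\ev{\Sigma_{xz}\otimes\Pi_z}&=2\cT\rho\xi_1,&\ev{\Pi_z\otimes\Sigma_{xz}}&=2\cT\rho\xi_2,\nonumber\\
\ev{\Sigma_{xz}\otimes\Sigma_{xz}}&=2(\beta+\cT\tau)\rho+2\cT^2\xi_1\xi_2,&
\ev{\Sigma_{yz}\otimes\Sigma_{yz}}&=2(\beta-\cT\tau)\rho+2\xi_1\xi_2 .
\end{align}
Call them $Z_a$. Ignoring terms quadratic in $\xi$, and for $\cT\ne0$, they form a basis for the span of the ten monomials~\eqref{eq:ten} together with $\beta\tau$ and $\beta\rho$.

Let $T_{pa}$ be the coefficient of the $p$th of these twelve monomials in $\ev{Z_a}$ at finite mass. By continuity, $T$ has a bounded inverse for small $\delta$. Let $r_p$ be the finite-mass coefficients of the monomials~\eqref{eq:ten} in the mean of $w_0$, with $r_p=0$ for $\beta\tau$ and $\beta\rho$. Define
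\begin{equation}
w_*=w_0-\sum_a(T^{-1}r)_a\,w[Z_a].
\end{equation}
Its mean contains only $\beta\tau$, $\beta\rho$ and $\xi_i\xi_j$, exactly. This is the first property in section~\ref{sec:sens}.

Both $w_*$ and the suitably normalized $f_1/f_0$ equal $w_0+O(\delta)$. The ratio $I[w_*]/I_F$ is the squared cosine of the angle between them in the inner product $\int f_0\,ww'$. It is therefore $1-O(\delta^2)$, which is the second property.

The correction can give $w_*$ a mean of order $\delta$ on the background. This can be removed by adding a multiple of the weight for $\Pi_x\otimes\Pi_y-E_2^2H_3/(s\,\sT^2)$, which vanishes on every amplitude~\eqref{eq:space}. Both properties are preserved provided this weight has a background mean of order one, as it does for an isotropic background. Only the shape of the background is needed.

For the comparison in eq.~\eqref{eq:gain}, $f_0$ is constant and eq.~\eqref{eq:Minf} gives
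\begin{equation}
f_1\propto\cT\bar\tau\,(\DD_{xx}\DD'_{xx}-\DD_{yy}\DD'_{yy})+\bar\rho\,(\DD_{xz}\DD'_{xz}+\DD_{yz}\DD'_{yz}).
\end{equation}
The prime denotes the second boson, and the bars denote sums over subprocesses weighted by luminosity and by $\partial\beta/\partial\lambda$. The two terms are orthogonal. The spherical averages of $\DD_{xx}^2$, $\DD_{xx}\DD_{yy}$ and $\DD_{xz}^2$ are $6/5$, $9/10$ and $3/20$. In a common normalization,
\begin{equation}
I_F=\tfrac{63}{50}\,\cT^2\bar\tau^2+\tfrac{9}{200}\,\bar\rho^2 .
\end{equation}
The quadrant weight has signal $2\cT\bar\tau/\pi$ and mean square $1/2$, so $I_{\rm quad}=8\cT^2\bar\tau^2/\pi^2$.

For $\OO\to H_1$ the signal is $2\cT\bar\tau$. With $w[\Pi_i]=2-5n_i^2$, the averages of $w[\Pi_x]^2$ and $w[\Pi_x]w[\Pi_y]$ are $7/3$ and $-1$. The mean square of $w[H_1]$ is then $2(49/9-1)=80/9$, and $I[w[\OO]]=9\cT^2\bar\tau^2/20$. Taking ratios gives eq.~\eqref{eq:gain}.

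\end{document}
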